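\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SOL}{\textup{SOL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tR}{\widetilde{R}}

\title[Finite Hecke algebras and bispectral quantum KZ equations]
{Finite Hecke algebras, infinite products and bispectral quantum
Knizhnik-Zamolodchikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the main result of van Meer and
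Stokman on the bispectral quantum Knizhnik-Zamolodchikov equations of type
$\textup{GL}_N$. The compatibility of the equations is checked with monomial
matrices on the finite Hecke algebra, without the double affine Hecke algebra.
Their self-dual solution is obtained as one infinite product of polynomial
matrices, which displays its duality and its singularities. One identity for
the Hecke symmetrizer then gives both the correspondence with the bispectral
problem for the Ruijsenaars operators and the specialization to the Macdonald
polynomials.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H_0$ be the Hecke algebra of the symmetric group $S_N$ and put
$T=(\C^\times)^N$. The bispectral quantum Knizhnik-Zamolodchikov equations
(BqKZ) of van Meer and Stokman \cite{vMS} are $q$-difference equations for
$H_0$-valued meromorphic functions of $(t,\gamma)\in T\times T$. The equations
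in $t$ are Cherednik's \cite{CqKZ} quantum affine KZ equations for the
principal series with central character $\gamma$. The equations in $\gamma$
are their mirror images under $(t,\gamma)\mapsto(\gamma^{-1},t^{-1})$.

The main result of \cite{vMS} has four parts. First, BqKZ is holonomic.
Second, it has a unique normalized asymptotically free solution $\Phi_\kappa$.
This solution is self-dual, has explicit singularities and leading term, and
its $S_N$-orbit is a basis of solutions. Third, the trivial character of $H_0$
embeds the solutions of BqKZ in those of a bispectral problem for the
Ruijsenaars operators \cite{R}. Fourth, $\Phi_\kappa$ specializes to self-dual
Laurent polynomial solutions, whose images are the Macdonald polynomials. We
prove the four parts, in this order, in Sections \ref{Sec3}--\ref{Sec6}. Our
input is the basis $\{T_w\}$ of $H_0$, the Coxeter presentation of the affine
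symmetric group, and elementary complex analysis.

In \cite{vMS}, and in the extensions \cite{vM,St1,St2} to other root systems,
holonomy comes from the double affine Hecke algebra, with its PBW theorem,
intertwiners and duality anti-involution. For $\textup{GL}_N$ the resulting
matrices are products of $R$-matrices and one monomial matrix. We take these
matrices as the definition. The compatibility of the two halves of BqKZ then
reduces to two equalities of monomials (Lemma \ref{lemP}). This step is
special to $\textup{GL}_N$.

The construction of $\Phi_\kappa$ in \cite{vMS} diagonalizes the asymptotic
equations, builds a formal solution one variable at a time, majorizes it, and
continues it meromorphically. We replace all of this by one limit. After a
scalar gauge transformation the connection matrices are polynomials whose
constant terms are projections. The iterates of a single self-dual shift
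operator therefore converge everywhere, and one estimate gives existence,
uniqueness, duality and the singularities together. Solving $q$-difference
equations by infinite products is classical, see Birkhoff \cite{B}. That the
series becomes entire once explicit $q$-shifted factorials are split off is
known from Stokman \cite{St1,St2} and from Noumi and Shiraishi \cite{NS}. The
latter treat the scalar bispectral problem by explicit series and Jackson
integrals.

For fixed $\gamma$ the correspondence with the Ruijsenaars operators is due to
Cherednik \cite{Cref}, see also Kato \cite{Ka}. The bispectral version in
\cite{vMS} uses a fundamental solution, its monodromy cocycle, and the action
of the center of the affine Hecke algebra. We prove a rational identity for
the connection matrices instead. Its first step, that the trivial character
absorbs the $R$-matrices with shifted arguments, is also the starting point of
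Zabrodin and Zotov \cite{ZZ}. We finish with a formula for the symmetrizer
(Lemma \ref{lemSym}), which is an $R$-matrix form of Macdonald's formulas in
\cite{MP} and \cite[\S 5.5]{M}. At a special point it reduces to the familiar
fusion of $R$-matrices to the symmetrizer, cf.\ \cite{J}. This gives the
polynomial specialization with no second asymptotic analysis, and with only
the first of the two genericity conditions of \cite[\S 7]{vMS}.

\medskip\noindent
{\bf Conventions}\\
{\bf --} $N\geq2$, $0<q<1$ and $k\in\C^\times$ are fixed. No condition on $k$
is imposed before Section \ref{Sec6}.\\
{\bf --} $(z;q)_\infty=\prod_{m\geq0}(1-q^mz)$ and
$\theta(z)=(z;q)_\infty(q/z;q)_\infty$.\\
{\bf --} For $\lambda\in\Z^N$, $t\in T$ and $z\in\C^\times$ we put
$t^\lambda=\prod_it_i^{\lambda_i}$ and
$z^\lambda=(z^{\lambda_1},\ldots,z^{\lambda_N})$.\\
{\bf --} Elements of $H_0$, viewed as operators on $H_0$, act by left
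multiplication.

\section{The finite Hecke algebra}

\subsection{Weyl groups}
Let $\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $\Z^N$, orthonormal
for $\langle\cdot,\cdot\rangle$, and put
\[
\varpi_i=\epsilon_1+\cdots+\epsilon_i,\qquad
\rho=\varpi_1+\cdots+\varpi_{N-1},\qquad \delta=(N-1,N-3,\ldots,1-N).
\]
The group $W=S_N\ltimes\Z^N$ acts on $T$ by $(ut)_i=t_{u^{-1}(i)}$ for
$u\in S_N$ and by $t\mapsto q^\lambda t$ for $\lambda\in\Z^N$. Write $s_i$ for
the simple transpositions, $w_0$ for the longest permutation and $\sigma$ for
the cycle $i\mapsto i+1 \pmod N$. Let $\pi\in W$ be given by
$\pi t=(qt_N,t_1,\ldots,t_{N-1})$, so that $\varpi_i=\pi^i\sigma^{-i}$. The
group $W$ is generated by $S_N$ and $\pi$, with defining relations
\begin{equation}\label{pres}
\pi s_i=s_{i+1}\pi\quad(1\leq i\leq N-2),\qquad
\pi^Ns_i=s_i\pi^N\quad(1\leq i<N).
\end{equation}
Indeed, with $s_0=\pi s_{N-1}\pi^{-1}$, these relations say that conjugation by
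$\pi$ permutes $s_0,\ldots,s_{N-1}$ cyclically. All affine Coxeter relations
then follow from those of $S_N$.

Let $\mathbb{W}=\Z_2\ltimes(W\times W)$, where the generator $\iota$ of $\Z_2$
swaps the factors. It acts on $T\times T$ by $(w,e)(t,\gamma)=(wt,\gamma)$ and
$\iota(t,\gamma)=(\gamma^{-1},t^{-1})$, and hence on the field $\K$ of
meromorphic functions on $T\times T$. Let $\F\subset\K$ be the fixed field of
$\Z^N\times\Z^N$, and put $\mathbb{S}_N=\Z_2\ltimes(S_N\times S_N)$.

\subsection{$R$-matrices}
Put $d=k-k^{-1}$. The algebra $H_0$ has generators $T_1,\ldots,T_{N-1}$ subject
to the braid relations and $T_i-T_i^{-1}=d$. On its basis $\{T_w\}_{w\in S_N}$,
\begin{equation}\label{mult}
T_iT_w=\begin{cases}T_{s_iw}&\text{if }w^{-1}(i)<w^{-1}(i+1),\\
T_{s_iw}+dT_w&\text{otherwise.}\end{cases}
\end{equation}
Let $J$ be the anti-involution $T_w\mapsto T_{w^{-1}}$, let $\chi$ be the
character $T_w\mapsto k^{\ell(w)}$, and put $v_+=\sum_wk^{\ell(w)}T_w$. By
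\eqref{mult}, the common kernel of the $T_i-k$ is $\C v_+$. As $Jv_+=v_+$, we
have $hv_+=v_+h=\chi(h)v_+$ for $h\in H_0$. Define
\[
c(z)=\frac{k^{-1}-kz}{1-z},\qquad \tR_i(z)=T_i^{-1}-zT_i,\qquad
R_i(z)=\frac{\tR_i(z)}{k^{-1}-kz}=1+\frac{T_i-k}{c(z)}.
\]
Note that $\chi(R_i(z))=1$, and that $R_i(z)$ is regular for $z\neq k^{-2}$.
The following lemma is well known \cite{J}.

\begin{lem}\label{lemYB}
We have $R_i(z)R_i(z^{-1})=1$ and, for $j=i+1$,
\[R_i(z)R_j(zz')R_i(z')=R_j(z')R_i(zz')R_j(z).\]
\end{lem}
\begin{proof}
The first identity follows from $T_i^2+T_i^{-2}=d^2+2=k^2+k^{-2}$. In the
second, replace $R$ by $\tR$ and expand in $z,z'$. The coefficient of $zz'$ on
the left is
\[
T_iT_j^{-1}T_i-T_i^{-1}T_jT_i^{-1}=T_iT_jT_i-(T_iT_jT_i)^{-1}-d(d^2+2).
\]
This is symmetric in $i,j$, so it equals the coefficient on the right. For
each of the six other monomials, the equality of coefficients is a
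rearrangement of the braid relation.
\end{proof}

\subsection{The monomial matrix}
For $t,\gamma\in T$ define operators $P(\gamma)$ and $P'(t)=JP(t^{-1})J$ on
$H_0$ by
\[
P(\gamma)T_w=\gamma_{w^{-1}(N)}T_{\sigma w},\qquad
P'(t)T_w=t_{w(N)}^{-1}T_{w\sigma^{-1}}.
\]
Iteration gives
\begin{equation}\label{Ppower}
P(\gamma)^iT_{\sigma^{-i}w}=\gamma^{w^{-1}\varpi_i}T_w\qquad(1\leq i\leq N).
\end{equation}
In particular $P(\gamma)^N$ is the scalar $\gamma^{\varpi_N}$.

\begin{lem}\label{lemP}
{\bf (i)} $P(\gamma)T_i=T_{i+1}P(\gamma)$ for $1\leq i\leq N-2$.\\
{\bf (ii)} $P(\gamma)\bigl(hR_j(\gamma_{j+1}/\gamma_j)\bigr)=
\bigl(P(s_j\gamma)h\bigr)R_j(\gamma_{j+1}/\gamma_j)$ for $h\in H_0$,
$1\leq j<N$.\\
{\bf (iii)} $P(\gamma)P'(\pi^{-1}t)=P'(t)P(\gamma')$, where
$\gamma'=(\gamma_2,\ldots,\gamma_N,q\gamma_1)$.
\end{lem}
\begin{proof}
(i) This follows from \eqref{mult}, since $\sigma s_i=s_{i+1}\sigma$ and
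$s_i(N)=N$.

(ii) We may replace $R_j(\gamma_{j+1}/\gamma_j)$ by its scalar multiple
$X=\gamma_jT_j^{-1}-\gamma_{j+1}T_j$. Let $m(w)\in\{j,j+1\}$ be the position
at which $w$ takes the smaller value. Then
\[T_wX=(\gamma_j-\gamma_{j+1})T_{ws_j}-d\gamma_{m(w)}T_w.\]
Take $h=T_w$ and put $n=w^{-1}(N)$. On both sides of (ii) the coefficient of
$T_{\sigma ws_j}$ is $(\gamma_j-\gamma_{j+1})\gamma_{s_j(n)}$. The coefficients
of $T_{\sigma w}$ agree if
$\gamma_{m(w)}\gamma_n=\gamma_{m(\sigma w)}\gamma_{s_j(n)}$. For
$n\notin\{j,j+1\}$ this holds because $m(\sigma w)=m(w)$ and $s_j(n)=n$. For
$n\in\{j,j+1\}$ it holds because $m(w)=s_j(n)$ and $m(\sigma w)=n$.

(iii) Both sides send $T_w$ to
$q^a\gamma_{\sigma w^{-1}(N)}t_{\sigma w(N)}^{-1}T_{\sigma w\sigma^{-1}}$,
where $a=1$ if $w(N)=N$ and $a=0$ otherwise.
\end{proof}

\section{The bispectral quantum KZ system}\label{Sec3}

\subsection{The cocycle}
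\begin{thm}\label{thmA}
There is a unique action $\tau$ of $\mathbb{W}$ on $\K\otimes H_0$ with
\begin{align*}
(\tau(s_i,e)f)(t,\gamma)&=R_i(t_i/t_{i+1})f(s_it,\gamma),\\
(\tau(\pi,e)f)(t,\gamma)&=P(\gamma)f(\pi^{-1}t,\gamma),\\
(\tau(\iota)f)(t,\gamma)&=Jf(\gamma^{-1},t^{-1}).
\end{align*}
\end{thm}
\begin{proof}
The operators $\tau(s_i,e)$ satisfy the relations of $S_N$ by Lemma
\ref{lemYB}. The relations \eqref{pres} hold by Lemma \ref{lemP}(i) and because
$P(\gamma)^N$ is a scalar. This gives an action of $W$. Conjugating it by the
involution $\tau(\iota)$ gives a second action, with
\begin{align*}
(\tau(e,s_j)f)(t,\gamma)&=f(t,s_j\gamma)R_j(\gamma_{j+1}/\gamma_j),\\
(\tau(e,\pi)f)(t,\gamma)&=P'(t)f(t,\gamma').
\end{align*}
It remains to see that the two actions commute. The operators $\tau(s_i,e)$
and $\tau(e,s_j)$ commute because left and right multiplications do. By Lemma
\ref{lemP}(ii) and (iii), $\tau(\pi,e)$ commutes with $\tau(e,s_j)$ and with
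$\tau(e,\pi)$. Conjugation by $\tau(\iota)$ now shows that $\tau(e,\pi)$
commutes with $\tau(s_j,e)$.
\end{proof}

For $\mathrm{w}\in\mathbb{W}$ we can write
$(\tau(\mathrm{w})f)(t,\gamma)=C_{\mathrm{w}}(t,\gamma)
f(\mathrm{w}^{-1}(t,\gamma))$ with an invertible rational matrix
$C_{\mathrm{w}}$. The theorem says that
$C_{\mathrm{w}\mathrm{w}'}=C_{\mathrm{w}}\,\mathrm{w}(C_{\mathrm{w}'})$. In
particular the following system is holonomic.

\begin{defi}
BqKZ is the system $\tau(\lambda,\mu)f=f$ for $f\in\K\otimes H_0$, that is,
\begin{equation}\label{BqKZ}
C_{(\lambda,\mu)}(t,\gamma)f(q^{-\lambda}t,q^\mu\gamma)=f(t,\gamma)\qquad
(\lambda,\mu\in\Z^N).
\end{equation}
Its solution space is denoted by $\SOL$.
\end{defi}

The space $\SOL$ is a vector space over $\F$. It is stable under
$\tau(\mathbb{W})$, because $\Z^N\times\Z^N$ is normal in $\mathbb{W}$.

\begin{rema}
This is the system of \cite{vMS}: the cocycle defined there has the same values
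on the generators of $\mathbb{W}$ \cite[\S 4.2]{vMS}. For fixed $\zeta\in T$,
Lemma \ref{lemP}(i) and \eqref{Ppower} show that the $T_i$ and
$\pi\mapsto P(\zeta)$ make $H_0$ a module over the extended affine Hecke
algebra. Since $\sigma s_{N-1}\cdots s_j=s_1\cdots s_{j-1}$, the element
$Y_j=T_{j-1}^{-1}\cdots T_1^{-1}\pi T_{N-1}\cdots T_j$ acts on the generator
$T_e$ by $\zeta_j$. The module is thus the principal series, and \eqref{BqKZ}
with $\mu=0$ and $\gamma=\zeta$ is its quantum affine KZ system, denoted by
$\textup{qKZ}_\zeta$.
\end{rema}

\subsection{The connection matrices}
Abbreviate $C_w=C_{(w,e)}$ for $w\in W$. We record four consequences of the
cocycle rule. First,
\begin{equation}\label{mirror}
C_{(w,w')}(t,\gamma)=JC_{(w',w)}(\gamma^{-1},t^{-1})J.
\end{equation}
Second, if $u=s_{j_1}\cdots s_{j_l}\in S_N$ is reduced, then
\begin{equation}\label{Cu}
C_u(t)=R_{j_1}(z_1)\cdots R_{j_l}(z_l),
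\end{equation}
where $z_1,\ldots,z_l$ enumerate the ratios $t_a/t_b$ with $a<b$ and
$u^{-1}(a)>u^{-1}(b)$. Third, from $\varpi_i=\pi^i\sigma^{-i}$ and
$\pi^{-i}t=(t_{i+1},\ldots,t_N,q^{-1}t_1,\ldots,q^{-1}t_i)$ we get
\begin{equation}\label{Cvarpi}
C_{\varpi_i}(t,\gamma)=P(\gamma)^iR_{j_1}(z_1)\cdots R_{j_l}(z_l).
\end{equation}
Here $l=i(N-i)$, the word $s_{j_1}\cdots s_{j_l}=\sigma^{-i}$ is reduced, and
$z_1,\ldots,z_l$ enumerate the $qt_b/t_a$ with $a\leq i<b$. Fourth, since
$\chi(R_i(z))=1$ and $\chi J=\chi$,
\begin{equation}\label{equiv}
\chi C_{\mathrm{w}}=\chi,\qquad
\chi(\tau(\mathrm{w})f)=\mathrm{w}(\chi f)\qquad(\mathrm{w}\in\mathbb{S}_N).
\end{equation}
Note also that $C_w^{\pm1}$ ($w\in W$) is a Laurent polynomial in $\gamma$, so
$\gamma$ may be specialized freely in it.

\section{The self-dual solution}\label{Sec4}

\subsection{A polynomial form of the equations}
Fix $\kappa\in\C^\times$. As in \cite{vMS}, put
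\[
W_\kappa(t,\gamma)=\prod_{i=1}^N\frac{\theta(\kappa t_i/\gamma_{N+1-i})}
{\theta(\kappa k^{\delta_i}t_i)\,\theta(\kappa k^{-\delta_i}/\gamma_{N+1-i})}.
\]
This function is $\iota$-invariant, and $\theta(z/q)=-(z/q)\theta(z)$ gives
\begin{equation}\label{Wshift}
W_\kappa(q^{-\lambda}t,\gamma)=
k^{-\langle\delta,\lambda\rangle}\gamma^{-w_0\lambda}W_\kappa(t,\gamma).
\end{equation}
We use the variables
\[
x_i=t_{i+1}/t_i,\qquad y_i=\gamma_i/\gamma_{i+1}\qquad(1\leq i<N),\qquad
\xi=(x,y)\in\C^{2N-2},
\]
and regard functions of $\xi$ also as functions of $(t,\gamma)$ or of
$(x,\gamma)$. The involution $\iota$ swaps $x$ and $y$. The shift
$t\mapsto q^{-\varpi_i}t$ multiplies $x_i$ by $q$ and fixes the other
variables; we write it as $x\mapsto q_ix$, with $q_Nx=x$. The entire function
$G(s;x)=\prod_{a<b}(sx_a\cdots x_{b-1};q)_\infty$ satisfies
\begin{equation}\label{Gshift}
G(s;x)=G(s;q_ix)\prod_{a\leq i<b}(1-st_b/t_a).
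\end{equation}
Put $S(x)=G(qk^2;x)$ and $U=W_\kappa/(S(x)S(y))$, and consider the operators
\[
\cA_i=U^{-1}\tau(\varpi_i,e)U,\qquad
\cB_i=U^{-1}\tau(e,\varpi_i)U=\tau(\iota)\cA_i\tau(\iota)\qquad(1\leq i\leq N).
\]
They commute by Theorem \ref{thmA}, and $Ug\in\SOL$ if and only if all of them
fix $g$. On functions of $\xi$ we have
$(\cA_ig)(x,y)=A_i(x,y)g(q_ix,y)$. By \eqref{Wshift}, \eqref{Gshift} and
$\langle\delta,\varpi_i\rangle=i(N-i)$, the gauge factor cancels exactly the
denominators in \eqref{Cvarpi}, so that
\begin{equation}\label{Ai}
A_i=M_i\,\tR_{j_1}(z_1)\cdots\tR_{j_l}(z_l),\qquad
M_i=\gamma^{-w_0\varpi_i}P(\gamma)^i.
\end{equation}
In particular $\cA_N$ and $\cB_N$ fix every function of $\xi$.

For $1\leq i<N$ let $V_i$ be the span of those $T_w$ for which $w$ maps
$\{N-i+1,\ldots,N\}$ onto $\{1,\ldots,i\}$. Then $\bigcap_iV_i=\C T_{w_0}$.

\begin{lem}\label{lemA}
Let $1\leq i<N$.\\
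{\bf (i)} $A_i$ is a polynomial in $(x,y)$, and the image of $A_i(x,0)$ lies in
$V_i$.\\
{\bf (ii)} $A_i(0,0)$ is a projection onto $V_i$.\\
{\bf (iii)} The coefficient of $T_{w_0}$ in $A_i(x,0)T_{w_0}$ is
$\prod_{a\leq i<b}(1-qt_b/t_a)$.
\end{lem}
\begin{proof}
(i) Each $z_m$ in \eqref{Ai} is a nonconstant monomial in $x$. By
\eqref{Ppower},
\[M_iT_{\sigma^{-i}w}=\gamma^{w^{-1}\varpi_i-w_0\varpi_i}T_w.\]
The coefficient is a monomial in $y$, and it equals $1$ exactly when
$T_w\in V_i$. So $M_i(0)$ sends $T_{\sigma^{-i}w}$ to $T_w$ if $T_w\in V_i$, and
to zero otherwise.

(ii) We have $A_i(0,0)=M_i(0)T_{\sigma^i}^{-1}$. Let $T_w\in V_i$. The
permutations $w$ and $\sigma^{-i}w$ have the same inversions within the blocks
$\{1,\ldots,N-i\}$ and $\{N-i+1,\ldots,N\}$. The $i(N-i)$ mixed pairs are
inversions of $w$ and not of $\sigma^{-i}w$. Hence
$T_w=T_{\sigma^i}T_{\sigma^{-i}w}$, and $A_i(0,0)T_w=T_w$.

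(iii) We need the coefficient of $T_{\sigma^{-i}w_0}$ in
$\tR_{j_1}(z_1)\cdots\tR_{j_l}(z_l)T_{w_0}$. Now
$\tR_j(z)T_w\in(1-z)T_{s_jw}+\C T_w$ and $\ell(\sigma^{-i}w_0)=\ell(w_0)-l$. So
each of the $l$ factors must contribute its term $(1-z)T_{s_jw}$.
\end{proof}

\subsection{The infinite product}
Put $\cD=\cA_1\cdots\cA_{N-1}\cB_1\cdots\cB_{N-1}$. This operator commutes with
$\tau(\iota)$, and $(\cD g)(\xi)=D(\xi)g(q\xi)$ for a polynomial matrix $D$.

\begin{thm}\label{thmB}
The limit
\[
\Theta(\xi)=\lim_{n\to\infty}(\cD^nT_{w_0})(\xi)=
\lim_{n\to\infty}D(\xi)D(q\xi)\cdots D(q^{n-1}\xi)T_{w_0}
\]
exists locally uniformly on $\C^{2N-2}$. Put $\Psi=\Theta/(S(x)S(y))$ and
$\Phi_\kappa=W_\kappa\Psi$.\\
{\bf (i)} $\Phi_\kappa\in\SOL$. Moreover, $\Psi$ is the only power series in
$\xi$, convergent near $0$, with constant term $T_{w_0}$ and such that
$W_\kappa\Psi$ solves BqKZ.\\
{\bf (ii)} $\Phi_\kappa(t,\gamma)=J\Phi_\kappa(\gamma^{-1},t^{-1})$.\\
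{\bf (iii)} $S(x)S(y)\Psi$ is entire. In particular $\Psi$ is holomorphic
wherever none of the ratios $t_b/t_a$, $\gamma_a/\gamma_b$ $(a<b)$ lies in
$\{k^{-2}q^{-m}\}_{m\geq1}$.\\
{\bf (iv)} $\Psi|_{x=0}=K(\gamma)T_{w_0}$, where
\[
K(\gamma)=\prod_{a<b}\frac{(q\gamma_a/\gamma_b;q)_\infty}
{(qk^2\gamma_a/\gamma_b;q)_\infty}.
\]
\end{thm}
\begin{proof}
At $\xi=0$ the commuting operators $\cA_i$ and $\cB_i$ act by the matrices
$A_i(0)$ and $JA_i(0)J$. These are therefore commuting projections, and they
fix $T_{w_0}$. So their product $D(0)$ is a projection fixing $T_{w_0}$. Choose
a Hermitian norm on $H_0$ for which it is orthogonal. On a ball $|\xi|\leq r$
we then have $\|D(\xi)\|\leq1+a|\xi|$ for some constant $a$, whence
\[
\|D(\xi)D(q\xi)\cdots D(q^{n-1}\xi)\|\leq e^{ar/(1-q)}\qquad(n\geq1).
\]
Consequently, for $g$ holomorphic near the ball,
\begin{equation}\label{key}
g(0)=0\quad\Longrightarrow\quad\cD^ng=O(q^n)\ \text{ uniformly on the ball.}
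\end{equation}

Taking $g=\cD T_{w_0}-T_{w_0}$ in \eqref{key} shows that the limit $\Theta$
exists and is entire, with $\Theta(0)=T_{w_0}$. This gives (iii). Every
$\cD^nT_{w_0}$ is fixed by $\tau(\iota)$, hence so is $\Theta$. This gives (ii).
Taking $g=\cA_iT_{w_0}-T_{w_0}$ gives $\cA_i\Theta-\Theta=\lim\cD^ng=0$. By
duality also $\cB_i\Theta=\Theta$, so $\Phi_\kappa=U\Theta\in\SOL$. If $\Psi'$
is another series as in (i), then $\Theta'=S(x)S(y)\Psi'$ is fixed by $\cD$.
Taking $g=\Theta'-T_{w_0}$ on a small ball gives $\Theta'=\Theta$. This proves
(i).

Finally, $\Theta(x,0)=A_i(x,0)\Theta(q_ix,0)$ lies in every $V_i$, so it equals
$g(x)T_{w_0}$ for a scalar function $g$ with $g(0)=1$. By Lemma
\ref{lemA}(iii) and \eqref{Gshift}, the quotient $g(x)/G(q;x)$ is invariant
under each $q_i$. It is holomorphic at $0$, so it is the constant $1$. Duality
now gives $\Theta(0,y)=G(q;y)T_{w_0}$, which is (iv).
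\end{proof}

\subsection{A basis of solutions}
Put $\Phi_w=\tau(e,w)\Phi_\kappa\in\SOL$ for $w\in S_N$, and write
$\Psi^+=\chi\Psi$ and $\Phi_\kappa^+=\chi\Phi_\kappa$.

\begin{thm}\label{thmBasis}
The $\Phi_w$ $(w\in S_N)$ form an $\F$-basis of $\SOL$, and $\chi$ is injective
on $\SOL$.
\end{thm}
\begin{proof}
Solutions that are independent over $\F$ are independent over $\K$. Indeed,
take a shortest $\K$-linear relation among them, with one coefficient equal to
$1$. Applying $\tau(\lambda,\mu)$ and subtracting gives a shorter relation, so
all coefficients lie in $\F$. Thus $\dim_\F\SOL\leq N!$, and it suffices to show
that the functions $\chi\Phi_w$ are independent over $\F$.

By \eqref{equiv} we have $\chi\Phi_w=\Phi_\kappa^+(t,w^{-1}\gamma)$. Suppose
$\sum_wa_w\chi\Phi_w=0$ with $a_w\in\F$. Replacing $t$ by $q^{-n\rho}t$ and
using \eqref{Wshift} gives
\[
\sum_{w}\Bigl(\gamma^{-nww_0\rho}\,\Psi^+(q^nx,w^{-1}\gamma)\Bigr)
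a_wW_\kappa(t,w^{-1}\gamma)=0\qquad(0\leq n<N!).
\]
At $x=0$ the determinant of this linear system is the Vandermonde determinant
of the distinct monomials $\gamma^{-ww_0\rho}$, multiplied by
$\prod_wk^{\ell(w_0)}K(w^{-1}\gamma)$. So the determinant is not identically
zero, and all $a_w$ vanish.
\end{proof}

\section{The correspondence with the Ruijsenaars operators}\label{Sec5}

\subsection{The symmetrizer}
For $u\in S_N$ put $c_u(t)=\prod_{a<b}c(t_{u(a)}/t_{u(b)})$.

\begin{lem}\label{lemSym}
In $\C(T)\otimes H_0$ we have
\begin{equation}\label{sym}
\sum_{u\in S_N}c_u(t)\,C_u(t)^{-1}=k^{-\ell(w_0)}v_+.
\end{equation}
\end{lem}
\begin{proof}
Fix $j$ and pair $u$ with $us_j$. With $z=t_{u(j)}/t_{u(j+1)}$ we have
$c_{us_j}=c_u\,c(z^{-1})/c(z)$ and $C_{us_j}^{-1}=R_j(z^{-1})C_u^{-1}$. Since
$c(z)+c(z^{-1})=k+k^{-1}$, the pair contributes
\[
\frac{c_u}{c(z)}\bigl(c(z)+c(z^{-1})R_j(z^{-1})\bigr)C_u^{-1}
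=\frac{c_u}{c(z)}(T_j+k^{-1})C_u^{-1}.
\]
Hence the sum is killed by every $T_j-k$, and is a multiple of $v_+$. By
\eqref{Cu}, only $u=w_0$ contributes to its coefficient of $T_{w_0}$. That
coefficient is $c_{w_0}\prod_{a<b}c(t_b/t_a)^{-1}=1$.
\end{proof}

Put $p_n=k^{-n(n-1)/2}\sum_{w\in S_n}k^{2\ell(w)}$, with $p_0=1$. Applying
$\chi$ to \eqref{sym} gives Macdonald's identity $\sum_{u\in S_N}c_u=p_N$. For
$I\subseteq\{1,\ldots,N\}$ with $i$ elements, put
\[
\epsilon_I=\sum_{a\in I}\epsilon_a,\qquad
c_I(t)=\prod_{a\in I,\ b\notin I}c(t_a/t_b)=
\prod_{a\in I,\ b\notin I}\frac{kt_a-k^{-1}t_b}{t_a-t_b}.
\]
Macdonald's identity for $S_i$ and for $S_{N-i}$ shows that
\begin{equation}\label{coset}
\sum_{u:\ u\varpi_i=\epsilon_I}c_u=p_ip_{N-i}\,c_I.
\end{equation}

\subsection{The correspondence}
Let $e_i$ be the $i$th elementary symmetric polynomial.

\begin{prop}\label{propCov}
For $1\leq i\leq N$ we have
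\[
\sum_{\#I=i}c_I(t)\,\chi\,C_{\epsilon_I}(t,\gamma)^{-1}=e_i(\gamma^{-1})\,\chi.
\]
\end{prop}
\begin{proof}
If $u\varpi_i=\epsilon_I$, then in $W$ we have $\epsilon_I=u\pi^iv$ with
$v=\sigma^{-i}u^{-1}\in S_N$. The cocycle rule and \eqref{equiv} give
\[\chi\,C_{\epsilon_I}^{-1}=\chi\,P(\gamma)^{-i}C_u^{-1}.\]
Multiply by $c_u$, sum over $u\in S_N$, and use \eqref{coset}, \eqref{sym} and
$v_+h=\chi(h)v_+$. The result is
\[
p_ip_{N-i}\sum_{\#I=i}c_I\,\chi\,C_{\epsilon_I}^{-1}=
k^{-\ell(w_0)}\chi\bigl(P(\gamma)^{-i}v_+\bigr)\,\chi.
\]
By \eqref{Ppower},
\[
\chi\bigl(P(\gamma)^{-i}v_+\bigr)=
\sum_{w\in S_N}k^{\ell(w)+\ell(\sigma^{-i}w)}\gamma^{-w^{-1}\varpi_i}.
\]
Collect the terms with $w^{-1}\varpi_i=\epsilon_I$. For these, $w$ and
$\sigma^{-i}w$ have the same inversions within $I$ and within its complement,
while each of the $i(N-i)$ mixed pairs is an inversion of exactly one of them.
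So the sum equals $k^{\ell(w_0)}p_ip_{N-i}\,e_i(\gamma^{-1})$.

This proves the proposition when $p_ip_{N-i}\neq0$, which excludes finitely
many $k$. For those $k$ it follows by continuity in $k$ at generic $t$.
\end{proof}

The Ruijsenaars operators are
$(L_ig)(t)=\sum_{\#I=i}c_I(t)\,g(q^{-\epsilon_I}t)$ for $1\leq i\leq N$.

\begin{defi}
$\textup{BiSP}$ is the space of $g\in\K$ satisfying
\[
L_ig=e_i(\gamma^{-1})g,\qquad(\iota L_i\iota)g=e_i(t)g\qquad(1\leq i\leq N).
\]
\end{defi}

In \cite{vMS} such equations are imposed for all symmetric Laurent
polynomials. The problem is the same, since the additional operators are the
corresponding polynomials in $L_1,\ldots,L_N$ and $L_N^{-1}$.

\begin{thm}\label{thmC}
The character $\chi$ defines an injective, $\F$-linear,
$\mathbb{S}_N$-equivariant map $\SOL\to\textup{BiSP}$. Moreover, for any
$\zeta\in T$, it maps solutions of $\textup{qKZ}_\zeta$ to solutions of
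$L_ig=e_i(\zeta^{-1})g$ $(1\leq i\leq N)$.
\end{thm}
\begin{proof}
A solution $f$ satisfies
$f(q^{-\epsilon_I}t,\gamma)=C_{\epsilon_I}(t,\gamma)^{-1}f(t,\gamma)$. So
Proposition \ref{propCov} gives $L_i\chi f=e_i(\gamma^{-1})\chi f$, for variable
or for fixed $\gamma$. For $f\in\SOL$, the same equations for $\tau(\iota)f$ are
the dual equations for $\chi f$. Equivariance is \eqref{equiv}, and injectivity
is part of Theorem \ref{thmBasis}.
\end{proof}

\begin{cor}
The Harish-Chandra series $\Phi_\kappa^+=W_\kappa\Psi^+$ lies in
$\textup{BiSP}$ and satisfies
$\Phi_\kappa^+(t,\gamma)=\Phi_\kappa^+(\gamma^{-1},t^{-1})$. The function
$S(x)S(y)\Psi^+$ is entire, and $\Psi^+|_{x=0}=k^{\ell(w_0)}K(\gamma)$.
\end{cor}
\begin{proof}
Combine Theorems \ref{thmB} and \ref{thmC}.
\end{proof}

\section{Polynomial solutions}\label{Sec6}

From now on we assume that $\kappa\notin q^\Z$ and
\begin{equation}\label{gen}
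k^{2j}\notin q^\Z\qquad(1\leq j\leq N).
\end{equation}
Let $\Lambda=\{\lambda\in\Z^N\mid\lambda_1\geq\cdots\geq\lambda_N\}$.

\subsection{The constant solution}
\begin{lem}\label{lemConst}
{\bf (i)} $C_w(t,k^{-\delta})v_+=v_+$ for all $w\in W$.\\
{\bf (ii)} We have
$\chi(v_+)=\prod_{a<b}\frac{1-k^{2(b-a+1)}}{1-k^{2(b-a)}}\neq0$. The matrix
$C_{(e,w_0)}$, which depends only on $\gamma$, satisfies
\[C_{(e,w_0)}(k^{-\delta})h=\frac{\chi(h)}{\chi(v_+)}\,v_+\qquad(h\in H_0).\]
\end{lem}
\begin{proof}
(i) Each $R_j(z)$ fixes $v_+$. So does $P(k^{-\delta})$, because
$\ell(\sigma w)=\ell(w)-\delta_{w^{-1}(N)}$.

(ii) Put $t=k^{-\delta}$ in \eqref{sym}. Then $t_b/t_a=k^{2(b-a)}$, and all
$c_u$ and $C_u^{-1}$ are regular there by \eqref{gen}. If $u\neq w_0$, then
$u^{-1}(m)<u^{-1}(m+1)$ for some $m$, so $c_u$ contains the factor
$c(t_m/t_{m+1})=c(k^{-2})=0$. As $C_{w_0}(t)^{-1}=C_{w_0}(w_0t)$, what remains is
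\[
C_{w_0}(k^\delta)\prod_{a<b}c(k^{2(b-a)})=k^{-\ell(w_0)}v_+.
\]
Applying $\chi$ gives the formula for $\chi(v_+)$. Hence
$C_{w_0}(k^\delta)=v_+/\chi(v_+)$, and \eqref{mirror} finishes the proof.
\end{proof}

\subsection{Specialization of the self-dual solution}
Let $\lambda\in\Lambda$. By \eqref{Cvarpi} and the cocycle rule,
$C_\lambda^{-1}$ is a product of factors $P(\gamma)^{\pm1}$ and
$R_j(q^mt_a/t_b)$ with $a<b$ and $m\in\Z$. By \eqref{gen} it is regular at
$t=k^\delta$. By \eqref{mirror}, $C_{(e,\lambda)}^{-1}$ is then a Laurent
polynomial in $t$ whose coefficients are regular at $\gamma=k^{-\delta}$. So
\[Q_\lambda(t)=C_{(e,\lambda)}(t,\gamma)^{-1}\big|_{\gamma=k^{-\delta}}\,v_+\]
is an $H_0$-valued Laurent polynomial.

\begin{thm}\label{thmD}
Let $\lambda,\mu\in\Lambda$.\\
{\bf (i)} $C_w(t,q^\lambda k^{-\delta})Q_\lambda(w^{-1}t)=Q_\lambda(t)$ for all
$w\in W$. That is, $Q_\lambda$ is an $S_N$-invariant solution of
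$\textup{qKZ}_{q^\lambda k^{-\delta}}$.\\
{\bf (ii)} $Q_\lambda(q^{-\mu}k^\delta)=JQ_\mu(q^{-\lambda}k^\delta)$. In
particular $Q_\lambda(k^\delta)=v_+$.\\
{\bf (iii)} $\Phi_\kappa$ can be specialized at $\gamma=q^{w_0\lambda}k^\delta$,
and
\[
Q_\lambda(t)=r_\kappa\,C_{(e,w_0)}(q^\lambda k^{-\delta})\,
\Phi_\kappa(t,q^{w_0\lambda}k^\delta),
\]
where
\[
r_\kappa=\frac{\theta(\kappa)^N\chi(v_+)}{k^{\ell(w_0)}K(k^\delta)}
=\theta(\kappa)^Nk^{-\ell(w_0)}\prod_{a<b}
\frac{(k^{2(b-a+1)};q)_\infty}{(k^{2(b-a)};q)_\infty}.
\]
\end{thm}
\begin{proof}
(i) Since $(w,e)$ and $(e,\lambda)$ commute,
\[
C_w(t,q^\lambda\gamma)\,C_{(e,\lambda)}(w^{-1}t,\gamma)^{-1}=
C_{(e,\lambda)}(t,\gamma)^{-1}C_w(t,\gamma).
\]
Put $\gamma=k^{-\delta}$, apply both sides to $v_+$, and use Lemma
\ref{lemConst}(i).

(ii) The matrix $C_{(\mu,\lambda)}(t,\gamma)^{-1}=
C_{(e,\lambda)}(q^{-\mu}t,\gamma)^{-1}C_\mu(t,\gamma)^{-1}$ is regular at the
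$\iota$-fixed point $(k^\delta,k^{-\delta})$. By Lemma \ref{lemConst}(i), its
value there sends $v_+$ to $Q_\lambda(q^{-\mu}k^\delta)$. Now use \eqref{mirror}
and $Jv_+=v_+$.

(iii) By \eqref{gen}, $S(y)\neq0$ at $\gamma=q^{w_0\lambda}k^\delta$, and
$C_{(e,w_0)}$ is regular at $\gamma=q^\lambda k^{-\delta}$. The definition of
$W_\kappa$ and the mirror image of \eqref{Wshift} give
\begin{equation}\label{Wspec}
W_\kappa(t,q^{w_0\lambda}k^\delta)=
\theta(\kappa)^{-N}k^{\langle\delta,\lambda\rangle}t^\lambda.
\end{equation}
So the solution
$\Phi_{w_0}(t,\gamma)=C_{(e,w_0)}(\gamma)\Phi_\kappa(t,w_0\gamma)$ can be
specialized at $\gamma=q^\lambda k^{-\delta}$. For $\lambda=0$, Lemma
\ref{lemConst}(ii) gives
\[
\Phi_{w_0}(t,k^{-\delta})=\frac{\Psi^+(x,k^\delta)}{\theta(\kappa)^N\chi(v_+)}\,v_+.
\]
This function solves $\textup{qKZ}_{k^{-\delta}}$, and so does $v_+$. Hence
$\Psi^+(qx,k^\delta)=\Psi^+(x,k^\delta)$. Being holomorphic at $x=0$, this
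function is the constant $k^{\ell(w_0)}K(k^\delta)$, so
$r_\kappa\Phi_{w_0}(t,k^{-\delta})=v_+$. For general $\lambda$, put
$\gamma=k^{-\delta}$ in the equation
$\Phi_{w_0}(t,q^\lambda\gamma)=
C_{(e,\lambda)}(t,\gamma)^{-1}\Phi_{w_0}(t,\gamma)$ of BqKZ.
\end{proof}

\subsection{Macdonald polynomials}
Put $E_\lambda=\chi(Q_\lambda)/\chi(v_+)$ for $\lambda\in\Lambda$.

\begin{cor}
$E_\lambda$ is the normalized symmetric Macdonald polynomial, that is, the
unique symmetric Laurent polynomial with $E_\lambda(k^\delta)=1$ and
$L_iE_\lambda=e_i(q^{-\lambda}k^\delta)E_\lambda$ for all $i$. It satisfies
\[
E_\lambda(t)=\frac{r_\kappa}{\chi(v_+)}\Phi_\kappa^+(t,q^{w_0\lambda}k^\delta),
\qquad E_\lambda(q^{-\mu}k^\delta)=E_\mu(q^{-\lambda}k^\delta)\quad(\mu\in\Lambda).
\]
Moreover $t^{-\lambda}E_\lambda$ is a polynomial in $x$ with constant term
\begin{equation}\label{eval}
k^{\langle\delta,\lambda\rangle}\prod_{a<b}\ \prod_{m=0}^{\lambda_a-\lambda_b-1}
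\frac{1-q^{-m}k^{2(b-a)}}{1-q^{-m}k^{2(b-a+1)}}.
\end{equation}
\end{cor}
\begin{proof}
Apply $\chi$ to Theorem \ref{thmD}, using \eqref{equiv} and Theorem \ref{thmC}.
This gives everything except \eqref{eval} and uniqueness. By \eqref{Wspec} and
Theorem \ref{thmB}(iv), $t^{-\lambda}E_\lambda$ is holomorphic at $x=0$, with
value $k^{\langle\delta,\lambda\rangle}K(q^{w_0\lambda}k^\delta)/K(k^\delta)$.
This equals \eqref{eval}.

For uniqueness, take a nonzero Laurent polynomial solution of the eigenvalue
equations, and let $\nu$ be its lexicographically largest exponent. Each $c_I$
is a power series in $x$ with constant term
$k^{\langle\delta,\epsilon_I\rangle}$. Comparing coefficients of $t^\nu$ gives
$e_i(q^{-\nu}k^\delta)=e_i(q^{-\lambda}k^\delta)$ for all $i$. By \eqref{gen}
the numbers $k^{\delta_a}$ are distinct modulo $q^\Z$, so $\nu=\lambda$. Hence
the space of such solutions is one-dimensional.
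\end{proof}

The reciprocal of \eqref{eval} is the value at $k^\delta$ of the monic
polynomial. This is Macdonald's evaluation formula \cite[VI (6.11)]{MB}, with
his parameters $(q,t)$ equal to $(q^{-1},k^2)$.

\end{document}
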